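# A short proof that A'Campo's vanishing cycles come from an exceptional collection of arcsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Cho, Choa, Jeong and Portilla Cuadrado proved that the vanishing cycles of an A'Campo divide are the geometric variation images of a topological exceptional collection of arcsets. We give a short elementary proof, valid for every divide. We reach each vanishing cycle by a shortest path in a checkerboard graph of the divide, and each step of the path is one application of the braid relation. The exceptionality conditions then follow formally from the Picard–Lefschetz formula.

## 1. Introduction

Let $f$ be a totally real isolated plane curve singularity, with Milnor fibre $\Sigma$ and geometric monodromy $\varphi$ fixing $\partial\Sigma$ pointwise. An *arcset* $K$ is a finite set of disjoint, oriented, properly embedded arcs in $\Sigma$. Each arc $a\in K$ gives a loop $\varphi(a)*\bar a$, where $\bar a$ is $a$ reversed. The *geometric variation* $\operatorname{Var}(K)$ is obtained from the union of these loops by resolving every crossing according to the orientations.

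The map $\varphi$ is defined only up to isotopy relative to $\partial\Sigma$. We always put $\varphi(K)$ in minimal position with $K$, and the proof applies to every such position.

**Theorem** ([BCCJP, Theorem 7.7]). *Let $D$ be any A'Campo divide of $f$, and let $(V_1,\dots,V_\mu)$ be A'Campo's distinguished collection of vanishing cycles for $D$. There are arcsets $K_1,\dots,K_\mu$ such that:*

* *(a) $\operatorname{Var}(K_i)$ is a single simple closed curve, isotopic to $V_i$;*
* *(b) the $K_i$ are pairwise disjoint;*
* *(c) $\varphi(K_i)\cdot K_j=0$ for $i>j$, and $K_j\cdot\operatorname{Var}(K_j)=-1$ for all $j$.*

By (a), each $K_i$ is a geometric vanishing arcset. Conditions (b) and (c) are then the definition of a topological exceptional collection [BCCJP, Definition 7.3].

### Previous work

Bae, Cho, Choa and Jeong [BCCJ] treated divides of depth zero, where single arcs suffice. The only general proof I know is in [BCCJP, §§7–11]. It places several kinds of basic arcs along paths in the A'Campo–Gusein-Zade diagram and distinguishes eight types of path. It checks by type that the arcsets are "adapted", and again that they are "linear". It recognises their variations as vanishing cycles through winding numbers and the theorem of Portilla Cuadrado and Salter [PS]. Finally it identifies them with the $V_i$ by following the surgeries in pictures.

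I take from [BCCJP] the idea of adding up arcs along a path that starts at the outside of the divide. The corner arcs of §3 are essentially their arcs $K^{0,-}$ and $K^{+,0}$.

### What is new

1. **Each path uses regions of one sign only.** Thus one kind of arc suffices, up to mirror image, and all paths are treated alike.
2. **The braid relation proves (a) directly**, by one induction. Winding numbers and [PS] are not needed.
3. **Condition (c) follows from (a) and (b).** Adapted families and their intersection tables are not needed.

The proof also makes no assumption that two of the $V_i$ meet at most once. The intersection counts in [BCCJP] are written for that situation, but it is not automatic. In the divide of $(y^2+x^3)(y^2+2x^3)$ given in [LS, §1], two inner regions share two edges, so their cycles meet twice. Our arcsets are linear, as are those of [BCCJP], though they may contain more arcs.

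The proof occupies §§3–5. An independent appendix discusses the single-arc criterion [BCCJP, Theorem 5.1].

## 2. Background

### Dehn twists

Write $\tau_c$ for the right Dehn twist along $c$. The symbol $\simeq$ means isotopy of unoriented closed curves, or isotopy of arcs with fixed endpoints. We use three elementary facts; see [FM, Chapters 3 and 6].

* **(F1)** Let two oriented simple closed curves $c,d$ cross exactly once. Resolving the crossing gives $\tau_d(c)$ for one orientation of $d$, and $\tau_d^{-1}(c)$ for the other.
* **(F2)** Let $u,w$ cross exactly once, and let $d=\tau_u^{\eta}(w)$ with $\eta=\pm1$. Then $\tau_d^{\eta}(u)\simeq w$. Indeed $\tau_d^{\eta}=\tau_u^{\eta}\tau_w^{\eta}\tau_u^{-\eta}$, and $\tau_u^{\eta}\tau_w^{\eta}(u)\simeq w$ is the braid relation.
* **(F3)** For a relative cycle $L$, the closed cycle $\tau_c(L)-L$ is homologous to $(c\cdot L)\,c$. This is the Picard–Lefschetz formula.

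### A'Campo's surface

The divide $D$ is the real zero set of a real morsification of $f$. It is a connected union of generically immersed intervals in a disc, with endpoints on the boundary circle. Its complementary *regions* carry the sign of the morsification. A region is *inner* if its closure misses the boundary circle, and *outer* otherwise. Each double point has four *corners*, of alternating signs. We write $\kappa^*$ for the corner opposite to $\kappa$.

Here is A'Campo's model of $\Sigma$ [A, §§3–4], written in coordinates. At each double point $v$, number the half-edges counterclockwise by $j\in\mathbb Z/4$, so that the corner between $j$ and $j+1$ is positive for even $j$. An edge between double points then has one even end and one odd end. For each $v$ take a cylinder with marked boundary points
$$B_v=(\mathbb R/4\mathbb Z)\times[-1,1],\qquad p_j=(j,(-1)^j),\qquad q_j=(j,-(-1)^j).$$
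Whenever an edge joins half-edge $j$ at $v$ to half-edge $j'$ at $v'$, glue a short boundary interval around $p_j\in B_v$ to one around $p_{j'}\in B_{v'}$ by a translation. The points $q_j$ stay on the boundary.

Let $V_v$ be the core circle $y=0$ of $B_v$. The *strand* of the corner between $j$ and $j+1$ is the segment $p_jp_{j+1}$. Positive strands have slope $-2$ and negative strands have slope $2$. The strands of the corners of an inner region $R$ join up to a simple closed curve $V_R$.

Orient all these curves by increasing first coordinate. The standard orientation of the cylinders is then A'Campo's: intersections taken in the order (positive region, double point, negative region) are positive.

Write $\tau_v,\tau_R$ for the twists along $V_v,V_R$. Let $T_-,T_0,T_+$ be the products of these twists over the negative inner regions, the double points and the positive inner regions, respectively. The curves within each of these three families are disjoint.

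The only input from singularity theory is the following description, which defines the $V_i$ in the Theorem.

**A'Campo's theorem** [A, Theorems 1 and 3]. *The glued surface is the Milnor fibre $\Sigma$. The curves above, listed as $V_1,\dots,V_\mu$ in the order $-,0,+$, form a distinguished collection of vanishing cycles. In particular, they form a basis of $H_1(\Sigma)$, and*
$$\varphi=\tau_{V_1}\circ\cdots\circ\tau_{V_\mu}=T_-T_0T_+ .$$

## 3. One arc for each corner

Let $\kappa$ be the corner between $j$ and $j+1$ at $v$, and let $R$ be its region. Let $S_\kappa\subset B_v$ be the parallelogram with horizontal sides $q_{j-1}q_{j+1}$ and $q_jq_{j+2}$. The strand of $\kappa$ joins the midpoints $p_j,p_{j+1}$ of these sides. The two parallelograms $S_\kappa$ and $S_{\kappa^*}$ tile $B_v$.

We define three arcs, all with endpoints $q_{j-1}$ and $q_{j+2}$.

* The arc $\ell_\kappa$ is the long diagonal of $S_\kappa$.
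* The arc $s_\kappa$ is the short diagonal of the **opposite** parallelogram $S_{\kappa^*}$.
* If $R$ is outer, put $r_\kappa=\ell_\kappa$. If $R$ is inner, obtain $r_\kappa$ from $V_R$ by deleting the strand of $\kappa$ and attaching the horizontal segments $q_{j-1}p_j$ and $p_{j+1}q_{j+2}$, pushed slightly into $S_\kappa$.

**Lemma 1.**

1. *If $\kappa$ is negative, then $\varphi(s_\kappa)\simeq r_\kappa$. If $\kappa$ is positive, then $\varphi(r_\kappa)\simeq s_\kappa$.*
2. *If $R$ is outer, then $s_\kappa\cup r_\kappa\simeq V_v$. If $R$ is inner and does not contain $\kappa^*$, then $s_\kappa\cup r_\kappa\simeq\tau_R^{\pm1}(V_v)$.*
3. *Let $\lambda$ be a corner of the same sign as $\kappa$. The interiors of $r_\kappa$ and $s_\lambda$ cross exactly once in the following two situations, and are disjoint otherwise:*
   * *$R$ is outer and $\lambda^*=\kappa$;*
   * *$R$ is inner and $\lambda^*$ is a corner of $R$ other than $\kappa$.*

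*Proof.* (1) Let $\kappa$ be negative. After a translation we may take $j=1$. Then $s_\kappa$ runs from $(0,-1)$ to $(-1,1)$, and $\ell_\kappa$ runs from $(0,-1)$ to $(3,1)$.

The arc $s_\kappa$ is parallel to the positive strands and disjoint from them, so $T_+$ fixes it. The twist $\tau_v(x,y)=(x+2y+2,y)$ sends it to $\ell_\kappa$.

The only negative strand meeting $\ell_\kappa$ is the strand of $\kappa$, which crosses it once. If $R$ is outer, $T_-$ therefore fixes $\ell_\kappa=r_\kappa$. If $R$ is inner, the twisted arc turns right at the crossing, leaves $S_\kappa$ through $p_1$, follows $V_R$, returns through $p_2$, and continues to $q_3$. This arc is isotopic to $r_\kappa$.

A positive corner is the mirror image of a negative one, and mirroring inverts twists. So, up to isotopy,
$$
\begin{aligned}
s_\kappa&\xrightarrow{\,T_+\,}s_\kappa\xrightarrow{\,T_0\,}\ell_\kappa\xrightarrow{\,T_-\,}r_\kappa&&(\kappa\text{ negative}),\\
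r_\kappa&\xrightarrow{\,T_+\,}\ell_\kappa\xrightarrow{\,T_0\,}s_\kappa\xrightarrow{\,T_-\,}s_\kappa&&(\kappa\text{ positive}).
\end{aligned}\tag{$*$}
$$

(2) The loop $s_\kappa\cup\ell_\kappa$ goes once around $B_v$, so it is isotopic to $V_v$. If $R$ is inner and does not contain $\kappa^*$, then $s_\kappa$ misses $V_R$. Hence the twist $\tau_R^{\pm1}$ that sends $\ell_\kappa$ to $r_\kappa$ fixes $s_\kappa$.

(3) Recall that $s_\lambda$ is the short diagonal of $S_{\lambda^*}$. In each parallelogram, the short diagonal crosses the long diagonal once and the strand once. The two horizontal pieces of $r_\kappa$ lie in $S_\kappa$ and miss its short diagonal $q_jq_{j+1}$. The claim now follows from the definition of $r_\kappa$. ∎

Define the *corner arc*
$$a_\kappa=\begin{cases}T_+^{-1}(s_\kappa)&\text{if }\kappa\text{ is negative},\\ T_+^{-1}(\ell_\kappa)&\text{if }\kappa\text{ is positive}.\end{cases}$$
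By $(*)$, the pair $(a_\kappa,\varphi(a_\kappa))$ is, up to isotopy, $(s_\kappa,r_\kappa)$ for negative $\kappa$ and $(r_\kappa,s_\kappa)$ for positive $\kappa$.

The segments $T_+(a_\kappa)$ are the slanted sides and the long diagonals of the positive parallelograms. Hence **distinct corner arcs have disjoint interiors**. Distinct corner arcs of the same sign are completely disjoint, since opposite corners use different endpoints.

## 4. One arcset for each vanishing cycle

For a sign $\varepsilon$, define a graph $G_\varepsilon$. Its vertices are the double points and the regions of sign $\varepsilon$. Each corner of sign $\varepsilon$ is an edge joining its double point to its region. Every double point has degree two, so $G_\varepsilon$ is the checkerboard (Tait) graph of $D$ with its edges subdivided.

**Lemma 2.** *Let $x$ be an inner region or a double point. For some $\varepsilon$ there is a simple path in $G_\varepsilon$, with vertices $x_0,\dots,x_m=x$ and edges $\kappa_1,\dots,\kappa_m$, such that:*

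* *$x_0$ is an outer region, and it is the only outer region on the path;*
* *the path is induced: no other edge of $G_\varepsilon$ joins two of its vertices.*

*Proof.* We first show that every component of $G_\varepsilon$ contains an outer region. Suppose one does not, and let $Z\subset D$ be the union of the boundaries of its regions. At any double point in $Z$, both corners of sign $\varepsilon$ belong to this component, so all four half-edges lie in $Z$. As $D$ is connected, $Z=D$. But $D$ meets the boundary circle and $Z$ does not.

If $x$ is a region, let $\varepsilon$ be its sign. If $x$ is a double point, choose $\varepsilon$ so that its two corners of sign $\varepsilon$ lie in different regions. Such a sign exists: otherwise a loop through $x$ in a positive region and a loop through $x$ in a negative region would cross exactly once in the plane.

Now take a shortest path in $G_\varepsilon$ from the set of outer regions to $x$. By minimality, it contains only one outer region, and no edge joins non-consecutive vertices. Every double point on the path has degree two and two distinct neighbours in $G_\varepsilon$, so no edge of the path has a parallel edge. ∎

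**Proposition 3.** *For such a path, the arcs of $K_x=\{a_{\kappa_1},\dots,a_{\kappa_m}\}$ can be oriented so that $\operatorname{Var}(K_x)$ is a single simple closed curve isotopic to $V_x$.*

*Proof.* The corners $\kappa_k$ all have the same sign, so $K_x$ is an arcset. Write $a_k,s_k,r_k$ for the arcs belonging to $\kappa_k$, and put $d_k=\varphi(a_k)*\bar a_k$.

*Step 1: the crossings.* The $a_k$ are pairwise disjoint, and so are their images under $\varphi$. So we need only count crossings between an $r_j$ and an $s_i$, which Lemma 1(3) does.

The arc $r_1$ crosses only $s_2$, when $m\ge2$. For $j\ge2$, the arc $r_j$ crosses $s_i$ exactly when $\kappa_i^*$ is a corner of the region of $\kappa_j$ other than $\kappa_j$. In that case the edge $\kappa_i^*$ joins two vertices of the path, so it belongs to the path. It shares its double point with $\kappa_i$ and its region with $\kappa_j$, so it lies between them and $|i-j|=2$.

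Conversely, let $3\le k\le m$. The edge $\kappa_{k-1}$ shares its double point with one of $\kappa_{k-2},\kappa_k$ and its inner region with the other. This gives exactly one crossing between $d_{k-2}$ and $d_k$.

All these counts are $0$ or $1$. For arcs with no common endpoint, the parity of the count is an isotopy invariant. Hence the same counts hold in every minimal position. We conclude:

> Each $d_k$ is embedded, and for $k\ge2$ it crosses $d_1\cup\dots\cup d_{k-1}$ exactly once.

*Step 2: the induction.* Let $c_k=\operatorname{Var}(\{a_1,\dots,a_k\})$. We orient the arcs one at a time so that $c_k$ is a simple closed curve isotopic to $V_{x_k}$. For $k=1$ this holds by Lemma 1(2), because $x_0$ is outer.

Let $k\ge2$. The vertices $x_{k-1},x_k$ are, in some order, a double point $v$ and an inner region $R$. Since the path is induced, $\kappa_k$ is the only corner of $R$ at $v$. So $V_R$ and $V_v$ cross once, and $d_k\simeq\tau_R^{\pm1}(V_v)$ by Lemma 1(2). By (F2), one of the twists $\tau_{d_k}^{\pm1}$ sends $V_R$ to $V_v$, and the other therefore sends $V_v$ to $V_R$.

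By Step 1, $d_k$ crosses $c_{k-1}\simeq V_{x_{k-1}}$ exactly once, and $c_k$ is the resolution of this crossing. By (F1), the two orientations of $a_k$ give the two curves $\tau_{d_k}^{\pm1}(V_{x_{k-1}})$. One of them is $V_{x_k}$, and we choose that orientation. ∎

**Remark.** Step 1 also shows that $K_x$ is linear in the sense of [BCCJP, Definition 7.1]. In the order $\dots,a_5,a_3,a_1,a_2,a_4,\dots$ (reversed if $\varepsilon=+$), the image of each arc crosses the next arc once and no other arc.

## 5. Proof of the Theorem

**(a)** For $V_i=V_x$, take $K_i=K_x$ from Proposition 3. Reversing all its arcs if necessary, we may assume that $\operatorname{Var}(K_i)$ has the orientation of $V_i$.

**(b)** Any two of the arcs used either coincide or have disjoint interiors. Replace repeated arcs by parallel copies, and spread common endpoints apart along $\partial\Sigma$. The $K_i$ are now pairwise disjoint.

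Each $K_i$ separately has only been moved by an ambient isotopy $h_t$ of $\Sigma$. This preserves (a), because $h_t^{-1}\varphi h_t$ is an isotopy of $\varphi$ relative to the boundary. A representative of $\varphi$ in minimal position for $\bigcup_iK_i$ serves for all the $K_i$ at once.

**(c)** Fix $j$ and put $L_i=\tau_{V_{i+1}}\cdots\tau_{V_\mu}(K_j)$, so that $L_\mu=K_j$ and $L_0=\varphi(K_j)$. Resolving crossings preserves homology classes, so (a) and (F3) give
$$[V_j]=[L_0-L_\mu]=\sum_{i=1}^{\mu}[L_{i-1}-L_i]=\sum_{i=1}^{\mu}(V_i\cdot L_i)\,[V_i].$$
The $[V_i]$ form a basis, so $V_i\cdot L_i=\delta_{ij}$. In particular $[L_{i-1}-L_i]=0$ for $i>j$. Hence $L_i$ is homologous to $K_j$ for $i\ge j$, and
$$V_i\cdot K_j=\delta_{ij}\qquad(i\ge j).$$
For $i=j$ this says that $K_j\cdot\operatorname{Var}(K_j)=-1$. For $i>j$, since $K_i$ and $K_j$ are disjoint,
$$\varphi(K_i)\cdot K_j=\bigl(\varphi(K_i)-K_i\bigr)\cdot K_j=V_i\cdot K_j=0.$$
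This proves the Theorem. ∎

## Appendix. The single-arc criterion

Nothing here is used above. Let $f$ be an isolated plane curve singularity, not of type $A_n$ or $D_n$, whose Milnor fibre has genus at least $5$. Theorem 5.1 of [BCCJP] states that the loop $c=\varphi(a)*\bar a$ is a geometric vanishing cycle if and only if $i(a,\varphi(a))=0$. Here $i$ counts interior crossings in minimal position.

One must exclude arcs with $\varphi(a)\simeq a$, such as boundary-parallel arcs, since their loops are null-homotopic. If the loop itself is required to be an embedded vanishing cycle, "only if" is immediate. The following proof of "if" is a condensed form of the original. It uses the same deep input [PS], but needs no winding numbers for curves with corners.

**Proposition 4.** *If $i(a,\varphi(a))=0$ and $\varphi(a)\not\simeq a$, then $c$ is a geometric vanishing cycle.*

*Proof.* Let $w$ be the winding number with respect to the Hamiltonian vector field of $f$. By [PS, Theorems A and B], $\varphi$ preserves $w$ on arcs, and every nonseparating simple closed curve with $w=0$ is a vanishing cycle.

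A product of right twists is right-veering [HKM], so $\varphi(a)$ leaves both endpoints to the right of $a$. Hence $a$ and $\varphi(a)$ are spanning arcs of an annulus with core $c$. It follows that $a\cdot c=\pm1$ and $\varphi(a)\simeq\tau_c(a)$. Then $w(a)=w(\tau_c(a))=w(a)\pm w(c)$, so $w(c)=0$.

Suppose that $c$ separates. It then splits the link $\partial\Sigma$ into two sublinks, each containing an end of $a$. Up to sign, their linking number is the Seifert self-pairing of $c$, which is $a\cdot c=\pm1$ by [AGV, Theorem 2.3]. This linking number is also the intersection multiplicity of the two corresponding curve germs. So both germs are smooth and they are transverse. Thus $f$ has type $A_1$, which is excluded. ∎

The "only if" direction does not extend to loops that are merely *homotopic* to a vanishing cycle, although the argument in [BCCJP] is phrased in those terms.

**Example.** Let $D$ consist of the five lines extending the sides of a regular pentagon. It is a divide of an ordinary $5$-fold point, and $\Sigma$ has genus $6$. At a tip $v$ of the pentagram, one corner $\kappa$ lies in an inner triangle $R$, and the other three lie in outer regions. Choose the sign of $f$ so that $\kappa$ is negative.

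Let $e$ be the short diagonal of $S_\kappa$, oriented upwards, and put $a=\tau_v^{-1}(e)$. No positive vanishing cycle meets $B_v$, so $\varphi(a)\simeq\tau_R(e)$. Split $e=e_1e_2$ at the centre of $S_\kappa$, where $V_v$ and $V_R$ cross. Up to homotopy,
$$a=e_1V_v^{-1}e_2,\qquad\varphi(a)=e_1V_Re_2.$$
So $c$ is freely homotopic to $V_RV_v$, and hence to the vanishing cycle $\tau_R^{-1}(V_v)$. On the other hand,
$$c\cdot a=(V_R+V_v)\cdot(e-V_v)=3.$$
If $a$ and $\varphi(a)$ had disjoint interiors, a parallel copy of $a$ would meet $c$ at most twice, once near each end. Therefore $i(a,\varphi(a))>0$.
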